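\documentclass{amsart}
\usepackage{amsfonts,amssymb,amsmath,enumerate}

\newcommand{\CM}{Cohen-Macaulay}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\db}{\mathbf{d}}
\newcommand{\df}{\mathfrak{d}}
\newcommand{\tf}{\mathfrak{t}}
\newcommand{\Tf}{\mathfrak{T}}
\newcommand{\Pf}{\mathfrak{P}}
\newcommand{\m}{\mathfrak{m}}
\newcommand{\Hc}{\mathcal{H}}
\newcommand{\rt}{\rightarrow}
\newcommand{\ann}{\operatorname{ann}}
\newcommand{\height}{\operatorname{height}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\Gal}{\operatorname{Gal}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
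\theoremstyle{definition}
\newtheorem{s}[theorem]{}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Optimal Dickson annihilators]{Optimal powers of Dickson polynomials annihilating local cohomology of modular invariants}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a subgroup of $GL_d(\F_q)$, let $S$ be its ring of polynomial invariants and let $\db_{d,0},\ldots,\db_{d,d-1}$ be the Dickson polynomials. Let $I$ be any ideal of $S$ and suppose that $\ann H^i_I(S)$ has height $g\geq 1$. For homogeneous $I$, Puthenpurakal proved that some power of $(\db_{d,0},\ldots,\db_{d,g-1})$ kills $H^i_I(S)$. We show that the exponent $\lceil q(d-g)/(q-1)\rceil$ works for all $G$, $I$ and $i$, and that $\db_{d,0}^{\,d-g}$ kills $H^i_I(S)$. We also determine the radical of the annihilator. These results hold for all modules of covariants. In that generality, for $g\geq 3$, we find the largest ideal of the Dickson algebra which always annihilates, and we show that the exponent $d-g$ is optimal. For $S$ itself the optimal uniform exponent of $\db_{d,0}$ is $d-O(\sqrt d)$.
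\end{abstract}
\maketitle

\section{Introduction}

\begin{s}\label{setup}
Throughout, $k=\F_q$ has characteristic $p$, $V$ is a $k$-vector space of dimension $d$, and $R=\Sym_k(V^*)$. Put $\Gamma=GL(V)$, fix a subgroup $G$ of $\Gamma$ and put $S=R^G$. Inside $S$ lies the Dickson algebra $D=R^\Gamma=k[\db_{d,0},\ldots,\db_{d,d-1}]$, where $\deg\db_{d,j}=q^d-q^j$. We write
$$\df_g=(\db_{d,0},\ldots,\db_{d,g-1})\subseteq D.$$
Let $M$ be a finite dimensional $kG$-module, let $I$ be an ideal of $S$ (not necessarily homogeneous) and let $i\geq0$. We study the local cohomology of the module of covariants,
$$\Hc=H^i_I\big((R\otimes_kM)^G\big).$$
The main case is $M=k$, where $\Hc=H^i_I(S)$. The unit ideal has height $\infty$.
\end{s}

Puthenpurakal \cite[Theorem 1.2]{P2} proved that if $I$ is homogeneous and $\ann H^i_I(S)$ has height $g\geq1$, then $\df_g\subseteq\sqrt{\ann H^i_I(S)}$. He had treated $\db_{d,0}$ and $I=S_+$ in \cite{P1}, and he extended the method to Cartan modules over unstable algebras in \cite{P3}. These are statements about radicals, and they do not bound the power that is needed. For $\db_{d,0}$ there is a classical source of bounds: $\db_{d,0}^{\,d-1}$ is a transfer \cite{CHSW,SW}, so it kills $H^i_I(S)$ whenever $H^i_I(R)=0$.

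Our main result removes the radical, with exponents that do not depend on $G$, $M$, $I$ or $i$.

\begin{theorem}\label{main}
(with setup as in \ref{setup}). Let $1\leq g\leq d$ and assume $\height\ann_S\Hc\geq g$. Then $\db_{d,0}^{a_0}\cdots\db_{d,g-1}^{a_{g-1}}$ annihilates $\Hc$ whenever
\begin{equation}\label{weight}
\sum_{j=0}^{g-1}a_j(q^g-q^j)>(d-g-1)(q^g-1).
\end{equation}
In particular:
\begin{enumerate}[\rm (1)]
\item $\db_{d,0}^{\,d-g}\,\Hc=0$.
\item $\df_g^{\,e}\,\Hc=0$ for $e=\lceil q(d-g)/(q-1)\rceil\leq 2(d-g)$.
\item $\df_g^{\,d-g}\,\Hc=0$ if $q\geq d-g$.
\end{enumerate}
\end{theorem}

\emph{Complements and applications:}

I. \emph{The radical of the annihilator.} For a subspace $W$ of $V$ let $G_W$ be its pointwise stabilizer in $G$, and let $W^\perp\subseteq V^*$ consist of the linear forms vanishing on $W$.

\begin{theorem}\label{radical}
(with setup as in \ref{setup}). For a subspace $W$ of $V$ the following conditions are equivalent:
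\begin{enumerate}[\rm (i)]
\item $\ann_S\Hc\subseteq W^\perp R$.
\item $H^i_I\big((R\otimes M)^{G_W}\big)\neq0$.
\end{enumerate}
Moreover $\sqrt{\ann_S\Hc}$ is the intersection of the primes $W^\perp R\cap S$, taken over the subspaces $W$ which satisfy these conditions.
\end{theorem}

II. \emph{Optimality.} Choose $W\subseteq V$ of codimension $g-1$ and consider the relative transfer ideal
$$\tf_g=\Tr_{\Gamma_W}^{\Gamma}(R^{\Gamma_W})\subseteq D.$$
It does not depend on $W$. The next result describes exactly which elements of $D$ can appear in the conclusion of Theorem \ref{main}.

\begin{theorem}\label{optimal}
Let $3\leq g\leq d-1$.
\begin{enumerate}[\rm (1)]
\item The ideal $\tf_g$ annihilates every $\Hc$ as in \ref{setup} with $\height\ann_S\Hc\geq g$.
\item The ring $D/\tf_g$ is \CM\ and $\sqrt{\tf_g}=\df_g$. For $G=\Gamma$, $I=S_+$, $i=d-g+2$ and a suitable $M$ we have $\ann_S\Hc=\tf_g$.
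\item No product of $d-g-1$ Dickson polynomials (repetitions allowed) lies in $\tf_g$.
\end{enumerate}
\end{theorem}

So for these $g$, and for every $q$, the right side of \eqref{weight} cannot be lowered. The same is true of the exponents in \ref{main}(1) and \ref{main}(3).

III. \emph{The ring of invariants itself.} The example in Theorem \ref{optimal} has $M\neq k$. One might hope that for $M=k$ the Dickson polynomials themselves annihilate, or at least that a bounded power does. This is false, and Theorem \ref{main} is asymptotically optimal already in the setting of \cite{P2}.

\begin{theorem}\label{ring}
Let $q$ be any prime power.
\begin{enumerate}[\rm (1)]
\item For $d\geq82$ there exist $G\subseteq GL_d(\F_q)$ and a homogeneous ideal $I$ of $S$ such that $\ann H^{d-4}_I(S)\neq0$, and $\db_{d,0}^{\,e}H^{d-4}_I(S)=0$ only if $e>d-9\sqrt d$.
\item For $d\geq6$ there exists $G\subseteq GL_d(\F_q)$ such that $\db_{d,0}^{\,e}H^{d-1}_{S_+}(S)=0$ only if $e\geq\lfloor d/3\rfloor-1$.
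\end{enumerate}
\end{theorem}

\begin{remark}
Let $e(d,q)$ be the least $e$ such that $\db_{d,0}^{\,e}$ kills every non-faithful module $H^i_I(S)$ in dimension $d$. Theorems \ref{main} and \ref{ring} give
$$d-9\sqrt d\leq e(d,q)\leq d-1.$$
We do not determine $e(d,q)$ exactly, and we make no claim of optimality in Theorem \ref{main} for $g\leq2$.
\end{remark}

IV. \emph{Cohomological annihilators.} When $I=S_+$ the exponents are bounded in terms of the cohomological degree alone. This makes \cite[Corollary 1.9]{P2} effective.

\begin{corollary}\label{max}
(with setup as in \ref{setup}). Let $3\leq i\leq d-1$. Then $H^i_{S_+}((R\otimes M)^G)$ is annihilated by $\db_{d,0}^{\,i-2}$ and by $\df_{d-i+2}^{\,2(i-2)}$. For $i=3$ it is annihilated by $\db_{d,0},\ldots,\db_{d,d-2}$.
\end{corollary}

\begin{s}\emph{Technique to prove our results:}
We apply the Cartan identity argument of \cite{P2} to translations along a fixed subspace, in place of the Steenrod operators. For the related use of differential operators on annihilators see \cite{BE}. This gives Theorem \ref{radical}, which turns the hypothesis on the height into a vanishing statement for pointwise stabilizers. It follows that $\tf_g$ kills $\Hc$. The use of pointwise stabilizers and of relative transfers in questions of depth is well established, see \cite{K,LP}.

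To find the monomials in $\tf_g$ we resolve $D/\tf_g$ by invariants of parabolic subgroups. A related complex, indexed by all subspaces and considered before taking invariants, occurs in work of Powell \cite[Theorem 7]{Po}, which builds on work of Nguyen Dang Ho Hai. For Theorem \ref{ring}(1) we realize a transfer ideal as the annihilator of local cohomology with support in a subspace arrangement.
\end{s}

The paper is arranged as follows. Section two collects facts on transfers and Dickson polynomials. Theorem \ref{radical} is proved in section three. Section four studies the ideal $\tf_g$. Theorem \ref{main} and Corollary \ref{max} are deduced in section five, and Theorem \ref{optimal} in section six. The last section proves Theorem \ref{ring}.

\section{Preliminaries}

\textbf{I:} \emph{Relative transfer.}

By an equivariant $R$-module we mean an $R$-module $X$ with an additive action of $G$ such that $\sigma(rx)=\sigma(r)\sigma(x)$. For a subgroup $K$ of $G$ the transfer $\Tr_K^G\colon X^K\rt X^G$, $x\mapsto\sum_{\sigma\in G/K}\sigma x$, is $S$-linear. The following lemma is a local form of the Galois coordinates of \cite{CHR}.

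\begin{lemma}\label{coords}
Let $\Pf$ be a prime of $R$. Define $W\subseteq V$ by $W^\perp=\Pf\cap V^*$ and put $K=G_W$. There exist $t\in R^K\setminus\Pf$ and finitely many $a_\nu,b_\nu\in R^K$ such that
$$tx=\sum_\nu a_\nu\Tr_K^G(b_\nu x)$$
for every equivariant $R$-module $X$ and every $x\in X^K$. In particular $\Tr_K^G(R^K)\nsubseteq\Pf$.
\end{lemma}
\begin{proof}
Let $\pi\colon R\rt R/\Pf$ be the quotient map. For $\sigma\in G$ we have $\pi\sigma=\pi$ if and only if $(\sigma-1)V^*\subseteq W^\perp$, that is, if and only if $\sigma\in K$.

Let $\sigma\notin K$ and choose $u\in V^*$ with $\pi(\sigma u)\neq\pi(u)$. Consider the polynomial $f=\prod_{\tau\in K}(z-\tau u)\in R^K[z]$. Then $\pi f=(z-\pi u)^{|K|}$, while $\pi\sigma f$ has the root $\pi(\sigma u)$. So some coefficient $c_\sigma\in R^K$ of $f$ satisfies $c_\sigma-\sigma c_\sigma\notin\Pf$. Write
$$\prod_{\sigma\in G\setminus K}\ \prod_{\tau\in K}(1\otimes c_\sigma-\tau\sigma c_\sigma\otimes1)=\sum_\nu a_\nu\otimes b_\nu\in R^K\otimes_kR^K.$$
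For $\sigma\notin K$ we have $\sum a_\nu\sigma(b_\nu)=0$, because the factor indexed by $(\sigma,1)$ vanishes. On the other hand $t=\sum a_\nu b_\nu$ is a product of elements congruent to $c_\sigma-\sigma c_\sigma$ modulo $\Pf$, so $t\notin\Pf$. The formula follows. For the last assertion take $x=1\in R$.
\end{proof}

\textbf{II:} \emph{Dickson polynomials and parabolic invariants.}

\begin{s}\label{facts}
For a subspace $U$ of $V^*$ let $P_U$ be its stabilizer in $\Gamma$, and put
$$e_U=\prod_{v\in V^*\setminus U}v,\qquad\phi_U(z)=\prod_{u\in U}(z+u).$$
Only the powers $z^{q^j}$ occur in $\phi_U$. Its non-leading coefficients are, up to sign, the Dickson polynomials of $\Sym(U)$. We use the following known results.
\begin{enumerate}[\rm (a)]
\item (Stong--Tamagawa, see \cite[Theorem 6.1.7]{NS}.) $\db_{d,j}=\pm\sum_{\dim U=j}e_U$.
\item (\cite{KM,He}.) Let $P$ be the stabilizer of a flag in $V^*$ with dimensions $0=m_0<\cdots<m_r=d$. Then $R^P$ is a polynomial ring with generators of degrees $q^{m_l}-q^j$, where $1\leq l\leq r$ and $m_{l-1}\leq j<m_l$.
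\item (\cite{CHSW,SW}.) $\Tr_1^\Gamma(R)=\db_{d,0}^{\,d-1}D$.
\end{enumerate}
In (b) it follows that $R^P$ is free over $D$, and that the degrees of its generators add up to at least $\sum_{j<d}(q^{j+1}-q^j)=q^d-1$.
\end{s}

\begin{lemma}\label{stab}
Let $W\subseteq V$ have dimension $m\geq1$ and put $U=W^\perp$. Then $R^{\Gamma_W}$ is a polynomial ring, and $\Tr_{\Gamma_W}^{P_U}(R^{\Gamma_W})=e_U^{m-1}R^{P_U}$.
\end{lemma}
\begin{proof}
The map $\phi_U\colon V^*\rt R$ is $k$-linear and $P_U$-equivariant, with kernel $U$. The Dickson polynomials of $\Sym(U)$, together with a basis of $\phi_U(V^*)$, form a $\Gamma_W$-invariant homogeneous system of parameters. The product of their degrees is $|GL(U)|\,q^{m\dim U}=|\Gamma_W|$. Hence
$$R^{\Gamma_W}=\Sym(U)^{GL(U)}\otimes_k\Sym(\phi_U(V^*)).$$
The group $P_U/\Gamma_W=GL(V^*/U)$ acts trivially on the first factor and tautologically on the second. The top Dickson polynomial of the second factor is $\pm e_U$. Now apply \ref{facts}(c) to that factor.
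\end{proof}

\begin{lemma}\label{order}
Let $Z\subseteq V^*$ have dimension $g$ and let $j<g$. Then $\db_{d,j}$ is an $R$-linear combination of homogeneous elements of $\Sym(Z)^{GL(Z)}$ of degree at least $q^g-q^j$.
\end{lemma}
\begin{proof}
Write $\phi_Z(z)=\sum_bu_bz^{q^b}$, so that $u_b\in\Sym(Z)^{GL(Z)}$ has degree $q^g-q^b$. We have
$$\phi_{V^*}(z)=\prod_{w\in\phi_Z(V^*)}(\phi_Z(z)+w)=\sum_ac_a\phi_Z(z)^{q^a}$$
with $c_a\in R$. Therefore $\pm\db_{d,j}=\sum_{a+b=j}c_au_b^{q^a}$, and here $u_b^{q^a}$ has degree $q^{g+a}-q^j$.
\end{proof}

\section{Proof of Theorem \ref{radical}}

For a subgroup $K$ of $G$ put $\Hc(K)=H^i_I((R\otimes M)^K)$. This is an $R^K$-module. The first half of the next proof follows \cite[Sections 3--5]{P2}, with different operators.

\begin{lemma}\label{translate}
Suppose that $K\subseteq G$ fixes $W\subseteq V$ pointwise. If $\Hc(K)$ is annihilated by some $b\in R^K$ with $b\notin W^\perp R$, then $\Hc(K)=0$.
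\end{lemma}
\begin{proof}
Let $w_1,\ldots,w_m$ be a basis of $W$ and let $\xi=(\xi_0,\ldots,\xi_m)$ be variables. Define a $k$-algebra map $\Phi\colon R\rt R[\xi]$ by
$$\Phi(u)=u+\xi_0u+\sum_{j=1}^m\xi_ju(w_j)\qquad(u\in V^*).$$
It is $K$-equivariant because $K$ fixes each $w_j$. Put $A=R^K$ and $N=(R\otimes M)^K$. We obtain maps $\Phi\colon A\rt A[\xi]$ and $\Psi=\Phi\otimes1\colon N\rt N[\xi]$. They reduce to the identity at $\xi=0$, and $\Psi(ax)=\Phi(a)\Psi(x)$.

For $0\neq f\in A$ the element $\Phi(f)$ is a unit of $A_f[[\xi]]$. So $\Psi$ extends to $N_f\rt N_f[[\xi]]$ by $x/f^l\mapsto\Phi(f)^{-l}\Psi(x)$, compatibly with further localization. Write $\Phi=\sum\Phi_\alpha\xi^\alpha$ and $\Psi=\sum\Psi_\alpha\xi^\alpha$. Then the $\Psi_\alpha$ are $k$-linear endomorphisms of the \v{C}ech complex of $N$ on generators of $I$. Thus they act on $\Hc(K)$, with $\Psi_0=1$ and
$$\Psi_\alpha(ah)=\sum_{\beta+\gamma=\alpha}\Phi_\beta(a)\Psi_\gamma(h)\qquad(a\in A,\ h\in\Hc(K)).$$
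Take $a=b$. The left side vanishes, and induction on $|\alpha|$ shows that every $\Phi_\alpha(b)$ annihilates $\Hc(K)$.

Now substitute $\xi_0=-1$ in $\Phi(b)$. The coefficients of the result still annihilate $\Hc(K)$. But the result is $b(\sum\xi_jw_j)\in k[\xi_1,\ldots,\xi_m]$, which is non-zero because $b\notin W^\perp R$. So a non-zero scalar annihilates $\Hc(K)$.
\end{proof}

\begin{s}\label{factor}
For $b\in R^K$, multiplication by $\Tr_K^G(b)$ on $(R\otimes M)^G$ is the composite of the $S$-linear maps
$$(R\otimes M)^G\xrightarrow{\ b\ }(R\otimes M)^K\xrightarrow{\Tr_K^G}(R\otimes M)^G.$$
Hence if $\Hc(K)=0$ then $\Tr_K^G(R^K)$ annihilates $\Hc$.
\end{s}

\begin{proof}[Proof of Theorem \ref{radical}]
Let $\Pf$ be any prime of $R$, and let $W$ and $K=G_W$ be as in \ref{coords}. We claim that $\ann_S\Hc\subseteq\Pf$ if and only if $\Hc(K)\neq0$.

If $\Hc(K)=0$ then $\ann_S\Hc\nsubseteq\Pf$ by \ref{factor} and \ref{coords}. Conversely let $a\in\ann_S\Hc$ with $a\notin\Pf$. By \ref{coords}, multiplication by $t$ on $(R\otimes M)^K$ factors $S$-linearly through a direct sum of copies of $(R\otimes M)^G$. So $at$ annihilates $\Hc(K)$. Since $at\notin\Pf\supseteq W^\perp R$, Lemma \ref{translate} gives $\Hc(K)=0$. This proves the claim.

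Taking $\Pf=W^\perp R$ gives the equivalence of (i) and (ii). The claim also shows that if $\Pf$ contains $\ann_S\Hc$, then so does the smaller prime $(\Pf\cap V^*)R$. Every prime of $S$ is contracted from $R$, so the formula for the radical follows.
\end{proof}

\section{The relative transfer ideal}

\begin{s}\label{def-t}
In this section $1\leq g\leq d$, and $n\geq1$ is arbitrary. Choose $Y\subseteq V^*$ of dimension $g-1$ and put
$$\tf=\tf(g,n)=\Tr_{P_Y}^\Gamma(e_Y^nR^{P_Y}).$$
This is a proper homogeneous ideal of $D$. By \ref{stab} we have $\tf_g=\tf(g,d-g)$ for $g<d$.

For $0\leq l\leq g$ let $B_l$ be the $k$-vector space with basis the chains $[U_1,\ldots,U_l]$, where $U_1\subsetneq\cdots\subsetneq U_l$ are subspaces of $V^*$ of dimension less than $g$. The zero subspace is allowed, and $B_0$ is spanned by the empty chain. The differential is
$$\partial[U_1,\ldots,U_l]=\sum_r(-1)^{r-1}[U_1,\ldots,\widehat{U_r},\ldots,U_l].$$
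Put $C_0=R$ and
$$C_l=\bigoplus e_{U_1}^nR\,[U_1,\ldots,U_l]\subseteq R\otimes B_l\qquad(l\geq1).$$
If $U\subseteq U'$ then $e_{U'}$ divides $e_U$. So $C$ is a $\Gamma$-stable subcomplex of $R\otimes B$. Let $L=C^\Gamma$. Then $L_0=D$. For $l\geq1$ the module $L_l$ is a direct sum of modules $e_{U_1}^nR^P$, one for each orbit of chains, where $P$ is the stabilizer of the chain. By \ref{facts}(b) each $L_l$ is a finitely generated graded free $D$-module.
\end{s}

\begin{theorem}\label{resolution}
The complex $0\rt L_g\rt\cdots\rt L_0$ is a free resolution of $D/\tf$. The ideal $\tf$ is $\df_g$-primary and $D/\tf$ is \CM.
\end{theorem}
\begin{proof}
We first show that $\partial L_1=\tf$. The left side is the sum of the ideals $\Tr_{P_U}^\Gamma(e_U^nR^{P_U})$ with $U\subseteq Y$. Let $b\in e_U^nR^{P_U}$ and $P=P_U\cap P_Y$. The index $[P_U:P]$ is a Gaussian binomial coefficient, so it is $1$ modulo $p$. Hence
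$$\Tr_{P_U}^\Gamma(b)=\Tr_P^\Gamma(b)=\Tr_{P_Y}^\Gamma\big(\Tr_P^{P_Y}(b)\big).$$
This lies in $\tf$, because $e_Y^n$ divides $b$.

If $p^l\geq n$ and $j<g$, then \ref{facts}(a) gives $\pm\db_{d,j}^{p^l}=\sum_{\dim U=j}e_U^{p^l}\in\partial L_1$. So $\df_g\subseteq\sqrt\tf$, and $\tf$ has grade at least $g$.

Next we show that $\tf$ annihilates the homology of $L$. We use the conical contraction $U\supseteq U\cap Y\subseteq Y$, in the sense of Quillen \cite{Q}. Regard a chain with a repeated entry as zero, and put
\begin{align*}
\eta_Y[U_1,\ldots,U_l]={}&\sum_{r=1}^l(-1)^{r-1}[U_1\cap Y,\ldots,U_r\cap Y,U_r,\ldots,U_l]\\
&+(-1)^l[U_1\cap Y,\ldots,U_l\cap Y,Y].
\end{align*}
The sum is the prism homotopy between the identity and the chain map induced by $U\mapsto U\cap Y$. The last term is a null-homotopy of that chain map. Thus $\partial\eta_Y+\eta_Y\partial=1$ on $B$.

For $l\geq1$ every chain on the right begins with $U_1\cap Y$, and $e_{U_1\cap Y}$ divides $e_{U_1}e_Y$. For $l=0$ the right side is $[Y]$. Hence $e_Y^n\eta_Y$ maps $C$ into $C$. For $a\in R^{P_Y}$ the map
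$$\sum_{\sigma\in\Gamma/P_Y}\sigma(ae_Y^n)\,\eta_{\sigma Y}\colon C\rt C$$
is $\Gamma$-equivariant, and it is a null-homotopy for multiplication by $\Tr_{P_Y}^\Gamma(ae_Y^n)$. It restricts to $L$. So $\tf H_*(L)=0$.

Thus $L$ is a free complex of length $g$ which is exact at every prime of height less than $g$. By the acyclicity lemma (see \cite[Section 1.4]{BH}) it is acyclic. So $D/\tf$ has projective dimension at most $g$, and its associated primes have height at most $g$. They all contain the prime $\df_g$, which has height $g$. Hence $\tf$ is $\df_g$-primary and perfect.
\end{proof}

\begin{corollary}\label{topdeg}
If $g=d$ then $\tf(d,n)$ contains every homogeneous element of $D$ of degree greater than $(n-1)(q^d-1)$.
\end{corollary}
\begin{proof}
Here $D/\tf$ has finite length, so its Hilbert series is a polynomial. By \ref{resolution} it is an alternating sum of the Hilbert series of $D$ and of modules $e_U^nR^P$. We have $\deg e_U\leq q^d-1$. So by \ref{facts} each of these series is a rational function of degree at most $n(q^d-1)-(q^d-1)$. The same bound holds for their alternating sum.
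\end{proof}

Because $\tf$ is primary, the general case can be tested at a single prime, and there it reduces to the case $g=d$.

\begin{theorem}\label{monomials}
If $\sum_{j<g}a_j(q^g-q^j)>(n-1)(q^g-1)$ then $h=\prod_{j<g}\db_{d,j}^{a_j}$ lies in $\tf(g,n)$.
\end{theorem}
\begin{proof}
Fix $Z\subseteq V^*$ of dimension $g$. Let $\tf'\subseteq\Sym(Z)^{GL(Z)}$ and $L'$ be the ideal and the complex of \ref{def-t}, formed with $Z$ in place of $V^*$ and with the same $g$ and $n$. By \ref{order} and \ref{topdeg} we have $h\in\tf'R$.

Apply \ref{coords} to the group $\Gamma$ and the prime $\Pf=ZR$. We obtain a subgroup $K\subseteq P_Z$ and an element $t\notin\Pf$. Every element of $\tf'$ has the form $\partial x'$ with $x'\in L'_1$. For $U\subseteq Z$ we have $e_U=e_Z\prod_{v\in Z\setminus U}v$. So $x=e_Z^nx'$ lies in $C_1$, and it is $K$-invariant. By \ref{coords} the element $tx$ lies in the $R$-span of $L_1$. Applying $\partial$ we get
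$$te_Z^n\,\tf'\subseteq\tf R.$$
As $te_Z^n\notin\Pf$, it follows that $h\in\tf R_\Pf$.

The prime $\Pf\cap D$ has height $g$ and contains $\df_g$ by \ref{order}, so it equals $\df_g$. Since $R$ is free over $D$, the map $D_{\df_g}\rt R_\Pf$ is faithfully flat. Hence $h\in\tf D_{\df_g}\cap D$, and this ideal is $\tf$ by \ref{resolution}.
\end{proof}

\section{Proof of Theorem \ref{main}}

\begin{proposition}\label{kills}
(with setup as in \ref{setup}). If $1\leq g\leq d$ and $\height\ann_S\Hc\geq g$, then $\tf_g\Hc=0$.
\end{proposition}
\begin{proof}
Let $W\subseteq V$ be any subspace of codimension $g-1$. The prime $W^\perp R\cap S$ has height $g-1$, so $\Hc(G_W)=0$ by Theorem \ref{radical}. By \ref{factor} the ideal $\Tr_{G_W}^G(R^{G_W})$ annihilates $\Hc$. For $b\in R^{\Gamma_W}$, splitting $\Gamma/\Gamma_W$ into $G$-orbits gives
$$\Tr_{\Gamma_W}^\Gamma(b)=\sum_{\sigma\in G\backslash\Gamma/\Gamma_W}\Tr_{G_{\sigma W}}^G(\sigma b).$$
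Each $\sigma W$ has codimension $g-1$, so each summand annihilates $\Hc$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
If $g=d$ then the subspace $W$ defining $\tf_g$ is a line, and $[\Gamma:\Gamma_W]=q^d-1$ is prime to $p$. So $\tf_d=D$, and $\Hc=0$ by \ref{kills}.

Let $n=d-g\geq1$. The first assertion follows from \ref{kills} and \ref{monomials}, and (1) is a special case of it. For a product of $e$ generators of $\df_g$ the left side of \eqref{weight} is at least $e(q-1)q^{g-1}$. This exceeds $(n-1)(q^g-1)$ as soon as $e\geq1$ and $e(q-1)\geq(n-1)q$. These inequalities hold for $e=\lceil qn/(q-1)\rceil$, and for $e=n$ if $n\leq q$. This proves (2) and (3).
\end{proof}

\begin{proof}[Proof of Corollary \ref{max}]
The module $N=(R\otimes M)^G$ is the kernel of a map $R\otimes M\rt(R\otimes M)^{|G|}$ of free $D$-modules. Let $X$ be the cokernel. For $i<d$ the graded dual of $H^i_{S_+}(N)$ is, up to a shift,
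$$\Ext_D^{d-i}(N,D)\cong\Ext_D^{d-i+2}(X,D).$$
As $D$ is regular, the annihilator of this module has height at least $d-i+2$. Apply Theorem \ref{main} with $g=d-i+2$, using part (3) when $i=3$.
\end{proof}

\section{Proof of Theorem \ref{optimal}}

\begin{lemma}\label{notin}
Let $1\leq g\leq d$ and $n\geq1$. No product of $n-1$ Dickson polynomials lies in $\tf(g,n)$.
\end{lemma}
\begin{proof}
Choose a basis $x_1,\ldots,x_d$ of $V^*$ and expand rational functions in the field $k((x_d))\cdots((x_1))$. The initial monomial of a series is the one with the lexicographically least exponent vector. Initial monomials are multiplicative.

The initial monomial of a linear form $u\neq0$ is the variable $x_r$ of largest index occurring in $u$. In the expansion of $1/u$ only $x_r$ occurs with negative exponents. The non-zero elements of a subspace $U$ have exactly $\dim U$ different initial variables, and
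$$e_U/\db_{d,0}=\pm\prod_{0\neq u\in U}u^{-1}.$$
Since $\tf(g,n)\subseteq\sum_{\dim U=g-1}e_U^nR$, we conclude:

$(*)$ If $h\in\tf(g,n)$ then every monomial in the expansion of $h/\db_{d,0}^n$ has at most $g-1$ negative exponents.

If $U$ has initial variables $x_{r_1},\ldots,x_{r_j}$ with $r_1<\cdots<r_j$, then $e_U/\db_{d,0}$ has initial monomial $\prod_lx_{r_l}^{-(q^l-q^{l-1})}$. Among the subspaces of dimension $j$ this is least for $U=\langle x_1,\ldots,x_j\rangle$ and for no other $U$. So by \ref{facts}(a) the initial monomial of $\db_{d,j}/\db_{d,0}$ has no positive exponent. In the initial monomial of $1/\db_{d,0}$ all $d$ exponents are negative. Thus if $h$ is a product of $n-1$ Dickson polynomials, all $d$ exponents in the initial monomial of $h/\db_{d,0}^n$ are negative. By $(*)$ we get $h\notin\tf(g,n)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{optimal}]
Part (1) is \ref{kills}, part (3) is \ref{notin}, and the first assertion of (2) is \ref{resolution}.

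Let $G=\Gamma$, so that $S=D$. Let $W$ have codimension $g-1$ and let $M$ be the kernel of the augmentation $k[\Gamma/\Gamma_W]\rt k$. Tensoring with $R$ and taking invariants gives an exact sequence
$$0\rt(R\otimes M)^\Gamma\rt R^{\Gamma_W}\xrightarrow{\Tr}D\rt D/\tf_g\rt0.$$
The modules $R^{\Gamma_W}$ and $D$ have depth $d$, see \ref{stab}. As $d-g+2<d$ we obtain
$$H^{d-g+2}_{D_+}\big((R\otimes M)^\Gamma\big)\cong H^{d-g}_{D_+}(D/\tf_g).$$
The right side is dual to the canonical module of the \CM\ ring $D/\tf_g$, which is faithful over that ring. So its annihilator in $D$ is $\tf_g$.
\end{proof}

\section{Proof of Theorem \ref{ring}}

In this section $G$ is a non-trivial $p$-group. We put
$$\Tf=\Tr_1^G(R)\subseteq S,\qquad\rho=\min_{1\neq\sigma\in G}\rank(\sigma-1).$$
By \ref{coords}, a prime of $R$ containing $\Tf$ contains $W^\perp$ for some $W$ with $G_W\neq1$. So $\dim S/\Tf\leq d-\rho$. We write $(-)^\vee$ for the graded dual. As $G$ is a $p$-group, $H^d_{R_+}(R)^\vee\cong R(-d)$ equivariantly.

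We need a homological variant of the Ellingsrud--Skjelbred spectral sequences \cite{ES}. For $I=S_+$ and $i=d$ compare \cite[Theorem 3.1]{GJS}.

\begin{lemma}\label{ss}
Let $I$ be a homogeneous ideal of $S$. There is a convergent spectral sequence of graded $S$-modules
$$E^2_{a,b}=H_a(G,H^b_I(R)),\qquad d^r\colon E^r_{a,b}\rt E^r_{a-r,b-r+1},$$
whose abutment in degree $i=b-a$ is $H^i_I(S)$ for all $i\geq d-\rho+2$.
\end{lemma}
\begin{proof}
Tensor a free $kG$-resolution of $k$, over $kG$, with the \v{C}ech complex of $R$ on homogeneous generators of $I$. One spectral sequence of this double complex is the displayed one. The other has terms $H^b_I(H_a(G,R))$.

The modules $H_a(G,R)$ with $a>0$, and the kernel and cokernel of the map $\Tr\colon H_0(G,R)\rt S$, are Tate cohomology modules of $R$. So $\Tf$ kills them, and their local cohomology vanishes in degrees above $d-\rho$. Hence for $i\geq d-\rho+2$ the abutment is $H^i_I(H_0(G,R))\cong H^i_I(S)$.
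\end{proof}

The key step for Theorem \ref{ring}(1) is that the transfer ideal is itself an annihilator of local cohomology.

\begin{theorem}\label{realize}
If $\rho\geq11$ and $d\geq22$, then there is a homogeneous ideal $I$ of $S$ with $\ann_SH^{d-4}_I(S)=\Tf$.
\end{theorem}
\begin{proof}
Let $\Omega$ be the augmentation ideal of $kG$. Fix an integer $l>\dim_kH^4(G,k)$.

\emph{Step 1: a simplicial complex.} We construct a finite connected simplicial complex $\Delta$ of dimension $4$, with a free $G$-action, such that:
\begin{enumerate}[\rm (a)]
\item the vertices of any face lie in different orbits;
\item the link of a non-empty face with $j$ vertices has no reduced cohomology in degrees less than $4-j$;
\item $H^1(\Delta;k)=H^3(\Delta;k)=0$ and $H^2(\Delta;k)\cong\Omega^l$.
\end{enumerate}
Start with the $4$-skeleton of a $K(G,1)$ of finite type, and wedge on $l$ two-spheres. The second homotopy group is then $(\Z G)^l$. Attach $l$ three-cells, one along the element $\sum_{\sigma\in G}\sigma$ of each summand. The universal cover now has $H_2=(\Z G/\Z\sum\sigma)^l$, which is torsion-free. For a simply connected space the Hurewicz map $\pi_3\rt H_3$ is onto. So by attaching finitely many four-cells we can arrange that the universal cover has $H_3=0$. By universal coefficients it then satisfies (c).

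Replace the resulting finite complex by a homotopy equivalent compact PL manifold with boundary, of dimension at least $5$ (a regular neighbourhood in Euclidean space). Triangulate it, lift the triangulation to the universal cover, and let $\Delta$ be the $4$-skeleton. Then (a) and (c) hold. The links in (b) are $(4-j)$-skeleta of spheres or balls of larger dimension, so (b) holds too.

\emph{Step 2: general position.} Let $k'=\F_{q^r}$ and $\Lambda=G\times\Gal(k'/k)$. This group acts on $V'=k'\otimes V$. It also acts freely on $\Delta'=\Delta\times\Gal(k'/k)$, a disjoint union of $r$ copies of $\Delta$. We claim that for large $r$ there is a $\Lambda$-equivariant map $\iota$, from the vertices of $\Delta'$ to $V'$, which sends the union of any two faces to a $k'$-linearly independent family.

The number of orbits of vertices does not depend on $r$. We choose the images $v$ of orbit representatives one at a time. The union of two faces has at most ten vertices, and by (a) at most two of them lie in the current orbit. So it suffices to choose $v$ with
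$$v\notin\langle A\rangle\quad\text{and}\quad\gamma v-\lambda v\notin\langle A\rangle$$
for all $1\neq\gamma\in\Lambda$, all $\lambda\in k'$, and all sets $A$ of at most nine vectors from earlier orbits.

The additive map $v\mapsto\gamma v-\lambda v$ has a kernel with at most $|k'|^{d-11}$ elements. Indeed, if $\gamma\in G$ then $\gamma$ is unipotent and $\rank(\gamma-\lambda)\geq\rho$. If $\gamma\notin G$ then $\gamma$ is semilinear for an automorphism of $k'$ with fixed field $k''\neq k'$. The kernel is then a $k''$-vector space in which $k''$-independent vectors are $k'$-independent. So it has at most $|k''|^d\leq|k'|^{d/2}\leq|k'|^{d-11}$ elements.

There are $O(r^{10})$ pairs $(A,\gamma)$ and $|k'|$ values of $\lambda$, and $\langle A\rangle$ has at most $|k'|^9$ elements. So $O(r^{10})|k'|^{d-1}$ vectors are excluded. For large $r$ this is less than $|k'|^d$, and the claim follows.

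\emph{Step 3: the ideal.} Put $R'=k'\otimes R$, $S'=k'\otimes S$ and $\m=R'_+$. Let $T=k'[\Delta']$ be the Stanley--Reisner ring. Extending $\iota$ linearly gives an equivariant morphism $\Spec T\rt\Spec R'$. It embeds each irreducible component linearly, so it is finite. By Step 2 it is injective on geometric points.

The kernel $J'$ of $R'\rt T$ is homogeneous, radical and $\Lambda$-stable. By Galois descent $J'=k'\otimes J$ for a $G$-stable radical ideal $J$ of $R$. Put $I=J\cap S$. Then $\sqrt{IR}=J$. The extension $R'/J'\subseteq T$ induces a finite universal homeomorphism on spectra. So there is a power $Q$ of $|k'|$ such that $x^Q\in R'/J'$ for all $x\in T$.

\emph{Step 4: the local cohomology of $R$.} We use the Frobenius method of \cite{HS,Ly} to show that, equivariantly,
\begin{equation}\label{lcR}
H^{d-j}_I(R')^\vee\cong R'(-d)\otimes_{k'}\widetilde H^{j-1}(\Delta';k')\qquad(0\leq j\leq4).
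\end{equation}
By (b) and Hochster's formula \cite[Section 5.3]{BH}, for $j\leq4$ the module $H^j_\m(T)$ is concentrated in multidegree zero. In that multidegree the \v{C}ech complex of $T$ on its variables is the reduced cochain complex of $\Delta'$. So $H^j_\m(T)=\widetilde H^{j-1}(\Delta';k')$ as a $G$-module, and the $Q$-th power map acts on it as the identity.

Let $F$ denote base change along the $Q$-th power map of $R'$. It is an exact functor. The map $FT\rt T$, $a\otimes x\mapsto ax^Q$, makes $(F^eT)_e$ an inverse system, which contains the system $(R'/J'^{[Q^e]})_e$. By the choice of $Q$ the quotient system has zero transition maps. Using graded local duality we obtain
$$H^{d-j}_I(R')=\varinjlim_e\Ext^{d-j}_{R'}(F^eT,R')=\varinjlim_e\Hom_{R'}\big(H^j_\m(F^eT),H^d_\m(R')\big).$$
By flatness $H^j_\m(F^eT)=F^eH^j_\m(T)=R'/\m^{[Q^e]}\otimes\widetilde H^{j-1}(\Delta';k')$, and the transition maps are the natural surjections. So the limit is $\Hom_{k'}(\widetilde H^{j-1}(\Delta';k'),H^d_\m(R'))$. All these maps preserve degrees and commute with $G$. This proves \eqref{lcR}.

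\emph{Step 5: conclusion.} By \eqref{lcR} and (c), $H^b_I(R')=0$ for $b=d,d-2,d-4$. In particular $H^{d-4}_I(R)=0$, so $\Tf$ annihilates $H^{d-4}_I(S)$ by \ref{factor}.

For the reverse inclusion use \ref{ss}, with scalars extended to $k'$. The only differential into or out of position $(1,d-3)$ which can be non-zero is
$$d^3\colon H_4(G,H^{d-1}_I(R'))\rt H_1(G,H^{d-3}_I(R')).$$
So its cokernel is a subquotient of $H^{d-4}_I(S')$. The group $G$ acts trivially on $\widetilde H^0(\Delta';k')\cong k'^{\,r-1}$. By \eqref{lcR} the dual of the cokernel is, up to a shift, the kernel of a degree preserving $S'$-linear map
$$H^1(G,R'\otimes_k\Omega)^{rl}\rt H^4(G,R')^{r-1}.$$
The exact sequence $0\rt\Omega\rt kG\rt k\rt0$ gives $H^1(G,R'\otimes_k\Omega)\cong S'/\Tf S'$. So in degree zero the map is $k'^{\,rl}\rt H^4(G,k')^{r-1}$. By the choice of $l$ its kernel contains a non-zero vector. A non-zero vector of $(S'/\Tf S')^{rl}$ with constant entries has annihilator $\Tf S'$. Hence $\ann_SH^{d-4}_I(S)\subseteq\Tf S'\cap S=\Tf$.
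\end{proof}

\begin{s}\label{groups}
It remains to find suitable groups. We take them from the rank-metric codes of Delsarte \cite{De}. Let $1\leq\kappa\leq c$ and $m\geq1$, with $c(m+1)\leq d$. From now on $Q=q^c$ and $E=\F_Q$. Put $V=E\oplus E^m\oplus k^{d-c(m+1)}$. Let $(\lambda_{r,a})\in G=E^{m\kappa}$ fix the first coordinate $y\in E$ and the coordinates of the last summand, and act on $(x_1,\ldots,x_m)\in E^m$ by
$$x_r\mapsto x_r-\sum_{a=0}^{\kappa-1}\lambda_{r,a}y^{q^a}.$$
A non-zero sum of this form has at most $q^{\kappa-1}$ zeros $y\in E$. So the action is faithful and $\rho\geq c-\kappa+1$.

For $j\in\Z/c$ consider the $k$-linear maps $y_j=y^{q^j}$ and $x_{r,j}=x_r^{q^j}$ from $V$ to $E$. Together with coordinates on the last summand they form a basis of $E\otimes V^*$. We use them as the variables of $E\otimes R$. The action on these variables is
$$y_j\mapsto y_j,\qquad x_{r,j}\mapsto x_{r,j}+\sum_a\lambda_{r,a}^{q^j}\,y_{j+a}.$$
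The elements of $V^*$ depending only on $y$ form the subspace $Z=\{\sum_j\alpha^{q^j}y_j\mid\alpha\in E\}$. Let $\delta$ be the product of its non-zero elements. Then
\begin{equation}\label{delta}
\db_{d,0}=\pm\delta\,e_Z,\qquad\delta\equiv-y_0^{Q-1}\pmod{(y_1,\ldots,y_{c-1})},
\end{equation}
and $e_Z\notin(y_0,\ldots,y_{c-1})$. We shall use that $\sum_{\mu\in E}\mu^j=0$ for $0\leq j<Q-1$, while the sum is $-1$ for $j=Q-1$.
\end{s}

\begin{proof}[Proof of Theorem \ref{ring}]
(1) In \ref{groups} take $c=\lceil\sqrt{5d}\rceil$, $\kappa=c-10$ and $m=\lfloor d/c\rfloor-1$. These are positive for $d\geq82$, and $\rho\geq11$. By \ref{realize} there is a homogeneous ideal $I$ with $\ann H^{d-4}_I(S)=\Tf\neq0$.

Modulo $(y_1,\ldots,y_{c-1})$ the group $G$ adds arbitrary and independent $E$-multiples of $y_0$ to the $m\kappa$ variables $x_{r,-a}$ with $0\leq a<\kappa$. It fixes the other variables. By the power sums in \ref{groups}, every transfer is therefore divisible by $y_0^{m\kappa(Q-1)}$ in this quotient. By \eqref{delta} the exact power of $y_0$ dividing the image of $\db_{d,0}^{\,e}$ is $y_0^{e(Q-1)}$. So $\db_{d,0}^{\,e}\in\Tf$ implies
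$$e\geq m\kappa\geq(d/c-2)(c-10)\geq d-4\sqrt{5d}+18>d-9\sqrt d.$$

(2) In \ref{groups} take $c=3$, $\kappa=1$ and $m=\lfloor d/3\rfloor-1$. Then $\rho\geq3$. So \ref{ss} shows that $H^{d-1}_{S_+}(S)^\vee$ is a shift of $H^1(G,R)$. Suppose that $\db_{d,0}^{\,e}$ annihilates $H^1(G,R)$.

We first remove the factor $e_Z$. The group $G$ fixes $W=\{y=0\}$ pointwise, and $W^\perp=Z$. Let $\Phi$ be the map in the proof of \ref{translate}. Its coefficients commute with $G$, so they act on $H^1(G,R)$ and satisfy the same product rule. As in that proof, all coefficients of $\Phi(\db_{d,0}^{\,e})$ annihilate $H^1(G,R)$. Set $\xi_0=0$. The part of top degree in $\xi$ is then $\delta^e$ times a non-zero element of $k[\xi]$. Hence $\delta^e$ annihilates $H^1(G,R)$.

Extend scalars to $E$. The element $f=\prod_rx_{r,2}^{Q-1}$ is invariant modulo $y_2$. The connecting map $(E\otimes R/(y_2))^G\rt H^1(G,E\otimes R)$ kills $\delta^ef$. So there is an invariant $\Theta$ with $\Theta\equiv\delta^ef$ modulo $y_2$.

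The action of $G$ preserves the total degree in each of the three sets of variables $\{y_j,x_{1,j},\ldots,x_{m,j}\}$, and the total degree in the remaining variables. Replace $\Theta$ by its component of multidegree $(e(Q-1),0,m(Q-1),0)$. By \eqref{delta} we now have $\Theta\equiv\pm y_0^{e(Q-1)}f$ modulo $y_2$. Setting $y_0=y_2=1$ gives a polynomial $\theta(u,w)$ in $u=(x_{r,0})_r$ and $w=(x_{r,2})_r$ with the following properties:
\begin{enumerate}[\rm (a)]
\item $\theta$ has degree at most $e(Q-1)$ in $u$;
\item $\theta(0,w)=\pm\prod_rw_r^{Q-1}+{}$terms of smaller total degree;
\item $\theta(u,0)=\theta(0,-u^{q^2})$ for $u\in E^m$, by invariance.
\end{enumerate}
A polynomial of degree less than $m(Q-1)$ sums to zero over $E^m$. So by (c) and (b),
$$\sum_{u\in E^m}\theta(u,0)=\sum_{w\in E^m}\theta(0,w)=\pm1.$$
By (a) this forces $e\geq m$.
\end{proof}

\end{document}
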